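\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,physics}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\SLp}{\mathrm{SL}^+(2,\mathbb{R})}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\K}{\mathsf{K}}

\title{Black Hole Entropy from Local Quantum Reference Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive the Bekenstein--Hawking area law from the entanglement of edge frames placed at every point of a bifurcation surface, without spherical symmetry and without an angular cutoff. We work at leading order in Newton's constant and keep the gravitons and free bosonic matter on the horizon. The glued frames are described by wavefunctions of the area density. We prove that the algebra of one exterior has a trace if and only if the measure defining these wavefunctions is equivalent to a translation-invariant one, and that the trace then has density $e^{A/4G_N}$. Gaussian measures, recently proposed for this purpose, give type III algebras. We exhibit measures that give a type II$_\infty$ factor, and obtain the area law for the whole surface and for its patches, as well as the generalized entropy of excited states. We also show that the orthogonality relation on $\SLp$ assumed in the spherically symmetric derivation fails. With explicit cutoffs, the state used there has only a logarithmic edge term.
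\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

A system with a continuum of states has no entropy until one decides how to count them. In classical statistical mechanics the decision is made by the dynamics, which preserves the Liouville measure. Murray and von Neumann found a quantum version of this principle~\cite{MvN}. They built an algebra of operators from a group acting freely and ergodically on a measure space, and this algebra turned out to have a trace precisely when the measure can be replaced by an equivalent invariant one. Otherwise it is of type III, and it has neither density matrices nor a von Neumann entropy. A count of states thus has to be compatible with the transformations that the system can undergo.

The same question arises at the boundary of a gravitational subregion. Donnelly and Freidel showed that its corner $S$ carries edge modes, on which the group $\mathrm{Diff}(S)\ltimes\SL^S$ acts, and that two regions are glued by an entangling product of these modes~\cite{DF}. The edge modes can be regarded as dynamical reference frames~\cite{CEH}. Their entanglement depends on the weight given to each value of the corner charges. In two and three dimensions, weights taken from the representation theory of positive semigroups reproduce the black hole entropy~\cite{Lin,BMV,MSW}.

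A second line of work adjoins one boost charge to the algebra of quantum fields outside a horizon. The resulting crossed product is of type II, and its entropy agrees with the generalized entropy in semiclassical states~\cite{Witten,CPW,KFLS,FS}. The added variable is a quantum clock~\cite{DEHK}. A horizon, however, has an independent boost charge on each of its generators. Chandrasekaran and Flanagan derive these charges from edge modes and construct the trace for their spherical component, with an appendix on an angular cutoff and its inductive limit~\cite{CF}. Klinger, Kudler-Flam and Satishchandran show that all the charges fluctuate at the same order and must be quantized together~\cite{KKS}. They use a Gaussian measure on the infinite-dimensional group of boosts, argue that the algebra is again of type II, and call for a mathematical study of it.

Varrin has recently connected the two approaches for the spherically symmetric vacuum sector~\cite{Varrin}. Gluing two $\SL$ frames leaves the area and their relative rapidity, which is the crossed product clock. Restricting the frames to the causal semigroup $\SLp$ then leads to the edge entropy $A/4G_N+2\ln(A/4G_N)+\dots$, in units $\hbar=1$. This last step rests on three inputs: a definition of the glued state on the semigroup, an orthogonality relation with density $k\sinh 2\pi k$ taken from~\cite{BMV}, and a formal value for the dimension of an infinite-dimensional representation. Whether the area law survives beyond spherical symmetry, and whether matter completes it to the generalized entropy, are left open there.

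In this work we answer both questions at leading order in $G_N$, using none of these three inputs. We place a frame at each point of the compact bifurcation surface of an arbitrary Killing horizon, rotating and charged black holes included, and keep the radiative modes that the spherical reduction discards. A quantum of boost frequency $\omega$ on the generator $x$ shifts the area density by $8\pi G_N\,\omega\,\delta_x$. These shifts play the role of the group in the construction of Murray and von Neumann. We prove that the traces on the algebra of one exterior are in one-to-one correspondence with the shift-invariant measures $\lambda$ in the measure class of the frames, and that each trace weighs an area density by $e^{A/4G_N}\dd\lambda$.

No Gaussian class contains such a measure, so a Gaussian quantization of the frames gives a type III algebra, contrary to the expectation of~\cite{KKS}. Invariant ergodic measures do exist, however, and they give a type II$_\infty$ factor containing all the angular charges. If the fields are in their vacuum and the area density has distribution $p\,\dd\lambda$, the entanglement entropy between the two exteriors is
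\begin{equation*}
S_{\rm vN}=\frac{\expval{A}}{4G_N}-\int\dd\lambda\;p\ln p ,
\end{equation*}
up to the constant that normalizes the trace. No regulator and no expansion in the width of $p$ is involved. The formula also holds patch by patch, survives the gluing under the full corner group, and extends to the generalized entropy. The horizon fields are essential to it. We compute the inner products on $\SLp$ and find that the orthogonality relation used in~\cite{Varrin} does not hold. With explicit cutoffs, the edge term of the state considered there is $\ln(A/8\pi G_N)$ at large area, with no term linear in $A$.

Section~\ref{sec:horizon} describes the horizon, its frames and the constraint between the two sides. Section~\ref{sec:frames} quantizes the frames and constructs their entangling product. Section~\ref{sec:entropy} determines the traces and computes the entropy, and Section~\ref{sec:conclusion} compares the result with earlier work. The modular analysis, the measure theory and the computation on the semigroup are carried out in Appendices~\ref{app:modular}, \ref{app:measures} and~\ref{app:semigroup}.

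\section{Black Hole Horizon without Symmetry Reduction}\label{sec:horizon}

We first glue the frames classically, then obtain the constraint relating their charges, and finally recall the quantization of the horizon fields. These ingredients are taken from the literature, and they are the physical input of the paper.

Consider one branch $\mathbb R\times S$ of a bifurcate Killing horizon in $D$-dimensional Einstein gravity. The surface $S$ is closed and connected, with metric $q$, and the affine parameter $V$ vanishes on it. The half $V>0$ bounds the right exterior $\I$, and the half $V<0$ bounds the left exterior $\II$.

A frame of the region $\mathcal R\in\{\I,\II\}$ consists of a diffeomorphism from a reference surface onto $S$ and, at each point, a unimodular map $e_{\mathcal R}(x)$ from the reference normal plane to the physical one. Frames are reoriented by
\begin{equation}
\mathcal G=\mathrm{Diff}(S)\ltimes C^\infty(S,\SL).
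\end{equation}
The charge density of the second factor is $N=\sqrt q\,J/16\pi G_N$, where $J$ generates the boosts of the normal plane and $\langle J,J\rangle=2$~\cite{DF}.

We apply the gluing of~\cite{Varrin} point by point, by requiring the two frames to induce the same corner metric and the same future light cones on the reference surface. Their relative diffeomorphism is then an isometry of $q$. A generic corner metric has no nontrivial isometry, and we set this diffeomorphism to the identity, returning to symmetric backgrounds in Section~\ref{sec:entropy}. The relative frame $\mathsf r=e_\I e_\II^{-1}$ preserves the future light cone, so that $\mathsf r(x)=e^{\eta(x)J}$. Up to an orientation sign, the corner potentials of the two sides add up to
\begin{equation}\label{eq:potential}
\Theta=\int_S\langle N,\mathsf r^{-1}\delta\mathsf r\rangle=\frac{1}{8\pi G_N}\int_S\sqrt q\;\delta\eta .
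\end{equation}
There is one Carlip--Teitelboim pair~\cite{CT} at each point of $S$.

Let $\dd x$ be the background area element, $A_0$ its integral, and $(1+\alpha(V,x))\dd x$ the perturbed area element. At order $G_N$ the Raychaudhuri equation reads $\partial_V^2\alpha=-8\pi G_NT_{VV}$, where $T_{VV}$ includes the squared shear of the gravitons~\cite{Wall}. Hence
\begin{equation}
a(V,x)=\frac{\alpha-V\partial_V\alpha}{8\pi G_N}\qquad\text{satisfies}\qquad \partial_Va=VT_{VV}.
\end{equation}
Boosting the frame $\I$ changes $\eta$ and relabels the fields expressed in that frame. Its generator is the corner charge $a(0,x)$ plus the boost energy of the half horizon, that is $a_\I(x)=a(+\infty,x)$. Likewise $a_\II(x)=a(-\infty,x)$. The matching of charges therefore takes the form~\cite{KKS,CF}
\begin{equation}\label{eq:constraint}
a_\I(x)-a_\II(x)=\K(x),\qquad \K(x)=\int_{-\infty}^\infty\dd V\,V\,T_{VV}(V,x).
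\end{equation}
We write $a(f)=\int_S\dd x\,fa$, and similarly for $\K$. The total area associated with a density $a$ is
\begin{equation}\label{eq:area}
A(a)=A_0+8\pi G_N\,a(1).
\end{equation}
In the absence of flux, $A_\I=A(a_\I)$ is the area of the bifurcation surface.

At this order the horizon fields are free real bosons with values in a tensor bundle $E$ over $S$. We assume that $E\neq0$. For $D\ge4$ this holds already in pure gravity, where $E$ consists of the traceless symmetric tensors, and photons or scalars simply enlarge $E$. We only consider the fields on the horizon, so no global Hartle--Hawking state is needed.

The Hilbert space $\cF$ of the fields is the Fock space over $L^2(\mathbb R\times S;E\otimes\mathbb C)$, where $\mathbb R$ labels the boost frequency. Its vectors are symmetric functions $\Phi(y)$ of finite configurations $y=(\omega_j,x_j)_{j\le n}$. On these, $\K$ acts as multiplication by
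\begin{equation}\label{eq:K}
\K_y=\sum_j\omega_j\,\delta_{x_j}.
\end{equation}
The vacuum $\Omega$ is the empty configuration. It spans the kernel of $\K(1)$, because $\sum_j\omega_j\neq0$ almost everywhere when $n\geq1$.

The von Neumann algebra $\cM$ of the half $V>0$ is generated by the Weyl operators of the one-particle vectors satisfying $\psi(-\omega,x)=e^{-\pi\omega}\overline{\psi(\omega,x)}$. Multiplication by $e^{i\omega f(x)}$ preserves this condition, so $e^{i\K(f)}$ normalizes $\cM$ for every bounded real function $f$. The vacuum is cyclic and separating for $\cM$, and its modular operator and conjugation are~\cite{EO,KW}
\begin{equation}
\Delta=e^{-2\pi\K(1)},\qquad (\cJ\Phi)(y)=\overline{\Phi(\bar y)},
\end{equation}
where $\bar y$ is $y$ with all frequencies reversed. Equivalently,
\begin{equation}\label{eq:unruh}
(m^*\Omega)(y)=e^{\pi\K_y(1)}\,\overline{(m\Omega)(\bar y)},\qquad m\in\cM .
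\end{equation}
This is the Unruh effect on the horizon. The algebra of the other half is $\cM'=\cJ\cM\cJ$.

\section{Local Dynamical Reference Frames}\label{sec:frames}

We next quantize the pairs \eqref{eq:potential}. Since there are infinitely many of them, they have inequivalent representations. We begin by describing these together with the algebras of the two exteriors. We then single out a family of representations and use it to construct the entangling product for $\mathcal G$.

Choose mutually orthogonal finite-dimensional spaces $\cE_0,\cE_1,\dots$ of bounded real Borel functions on $S$. We take $\cE_0$ to be the constants and require the algebraic sum $\cE$ to be dense in $L^2(S)$. On a round sphere, $\cE_\ell$ can be the harmonics of degree $\ell$. An area density is an arbitrary sequence of multipoles,
\begin{equation}
a=(a_\ell)_{\ell\ge0}\in X=\prod_{\ell\ge0}\cE_\ell,\qquad a(f)=\sum_\ell\langle a_\ell,f_\ell\rangle\quad(f\in\cE),
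\end{equation}
and $\delta_x\in X$ is defined by $\delta_x(f)=f(x)$. The frames are described by wavefunctions in $L^2(X,\nu)$, where $\nu$ is a nonzero $\sigma$-finite Borel measure.

Under a change from one frame to the other, a quantum $(\omega,x)$ acquires the phase $e^{i\omega\eta(x)}$, and this operator shifts $a$ by $\omega\delta_x$. We therefore call $\nu$ \emph{admissible} if the shift $a\mapsto a+\omega\delta_x$ preserves its null sets for almost every $(\omega,x)$. We call it \emph{invariant} if these shifts preserve $\nu$ itself, and \emph{ergodic} if the only elements of $L^\infty(X,\nu)$ preserved by almost all of them are the constants. In each case the shifts with the stated property form a group, and a subgroup of $\mathbb R$ of full measure is $\mathbb R$. The property then holds for every shift in a vector space
\begin{equation}\label{eq:Lambda}
\Lambda=\mathrm{span}\{\delta_x\,|\,x\in S_0\},\qquad S_0\subset S\ \text{of full measure}.
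\end{equation}

For admissible $\nu$ and $h\in\Lambda$, the shift is implemented by the unitary
\begin{equation}
(T_h\xi)(a)=\qty(\frac{\dd\nu(a+h)}{\dd\nu(a)})^{1/2}\xi(a+h).
\end{equation}
On $\mathcal H=L^2(X,\nu)\otimes\cF$, let $W$ be the unitary that acts as $T_{\K_y}$ on the configuration $y$. It is the change of frame, formally $W=\exp(i\int_S\eta\,\K)$. The constraint \eqref{eq:constraint} is solved by
\begin{equation}
a_\II=a,\qquad a_\I=a+\K=WaW^*.
\end{equation}
Each exterior has access to the charges of its frame and to its fields as seen in that frame:
\begin{equation}\label{eq:algebras}
\cA_\I=\qty{\cM,\ e^{ia_\I(f)}\ |\ f\in\cE}'',\qquad
\cA_\II=\qty{W\cM'W^*,\ e^{ia_\II(f)}\ |\ f\in\cE}''.
\end{equation}
We prove in Appendix~\ref{app:modular} that \emph{these algebras are each other's commutants, and that they are factors if and only if $\nu$ is ergodic.}

Every $z\in\cA_\I$ commutes with $a_\II$, and is thus a bounded function $z(a)$ with values in the operators on $\cF$. It follows that, up to isomorphism, $\cA_\I$ depends only on the null sets of the joint spectral measure of the charges. Our analysis therefore covers every separable representation of the frames in which the $a(f)$ are commuting self-adjoint operators and the shifts are unitarily implemented.

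No nonzero $\sigma$-finite measure on $X$ is invariant under all translations, but only the shifts \eqref{eq:Lambda} matter here. For these we can adapt a construction of Yamasaki and Kharazishvili~\cite{Yamasaki,GKPP}. Let $d_\ell=\dim\cE_\ell$, and choose radii $R_\ell>0$ large enough that
\begin{equation}\label{eq:radii}
\sum_\ell\frac{d_\ell}{R_\ell}\,\sup_{x\in S}\abs{(\delta_x)_\ell}<\infty .
\end{equation}
On the unit two-sphere, $\abs{(\delta_x)_\ell}^2=(2\ell+1)/4\pi$ and one may take $R_\ell=(1+\ell)^3$. Let $B_\ell\subset\cE_\ell$ be the ball of radius $R_\ell$, and let $\lambda_\ell$ be the Lebesgue measure on $\cE_\ell$ with $\lambda_\ell(B_\ell)=1$. We define $\lambda$ on the increasing sets $X_n=\{a\,|\,a_\ell\in B_\ell\text{ for all }\ell>n\}$ by
\begin{equation}\label{eq:lambda}
\lambda|_{X_n}=\prod_{\ell\le n}\lambda_\ell\times\prod_{\ell>n}\lambda_\ell|_{B_\ell},
\end{equation}
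and set it to zero outside their union. These prescriptions are compatible and give a $\sigma$-finite measure. The radii are not an angular cutoff, since every multipole is present and ranges over the whole of $\cE_\ell$. We show in Appendix~\ref{app:measures} that \emph{$\lambda$ is invariant and ergodic.}

Two choices of the spaces $\cE_\ell$ will be useful. In the \emph{harmonic} choice they are the eigenspaces of the Laplacian of $S$, and $\lambda$ is invariant under all isometries. By Weyl's law and the Sobolev inequality, $R_\ell$ can be taken polynomially bounded in the eigenvalue, and we do so. The measure is then carried by distributions, and $a_{\mathcal R}(f)$ is self-adjoint for every smooth real $f$. In the \emph{cellular} choice we subdivide $S$ into cells whose diameters tend to zero, cutting one cell into two pieces of positive area at each step. The space $\cE_\ell$ consists of the functions of zero mean that are supported in the cell cut at step $\ell$ and constant on its two pieces. Any finite partition of $S$ into patches of positive area can be taken as a stage of this subdivision.

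We can now restore the remaining components of the frames, using the harmonic choice. The boosts form a subgroup $C^\infty(S)\subset\mathcal G$, represented on the two sides by $u_\I(f)=e^{ia_\I(f)}$ and $u_\II(f)=e^{-ia_\II(f)}$. Let $\mathcal C=\mathcal G/C^\infty(S)$ be the set of frames modulo boosts. Choose a representative $g_c$ of each coset, and define $f_{g,c}$ by $g\,g_c=g_{gc}\,e^{f_{g,c}J}$. Then $f_{gg',c}=f_{g,g'c}+f_{g',c}$, so that
\begin{equation}
U_{\mathcal R}(g)=\sum_{c\in\mathcal C}\ketbra{gc}{c}_{\mathcal R}\otimes u_{\mathcal R}(f_{g,c})
\end{equation}
defines two commuting unitary representations of $\mathcal G$ on $\ell^2(\mathcal C)\otimes\mathcal H\otimes\ell^2(\mathcal C)$. This is induction from the boosts with the counting measure on $\mathcal C$. It represents every finite corner transformation, although it provides no generators for those that move the coset.

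Since $u_\I(f)u_\II(f)=e^{i\K(f)}$, a generalized vector $\sum_c\ket c\otimes v\otimes\ket c$ is invariant under the diagonal action of $\mathcal G$ exactly when $v$ is annihilated by every $\K(f)$. The singlets of this form are therefore
\begin{equation}\label{eq:singlet}
\sum_{c\in\mathcal C}\ket c_\I\otimes(\xi\otimes\Omega)\otimes\ket c_\II,\qquad \xi\in L^2(X,\lambda).
\end{equation}
They are the counterpart, for the full corner group, of the identity intertwiners of~\cite{DF,Varrin}.

\section{Entanglement Entropy}\label{sec:entropy}

We first determine all the traces on $\cA_\I$, where a trace is always understood to be faithful, normal and semifinite. We then compute the entropy of the glued states, localize it to patches of the horizon, and excite the fields. We end by returning to the causal semigroup.

It helps to look first at the theory without horizon fields. The algebra is then $L^\infty(X,\nu)$, and every $\sigma$-finite measure equivalent to $\nu$ defines a trace. By changing this measure one can add the expectation value of any function of the area to the entropy. The fields remove this freedom. They carry $a$ to $a+\omega\delta_x$, and by \eqref{eq:unruh} the probabilities of this process and of its reverse differ by $e^{2\pi\omega}$. For the trace to be cyclic, the weights of the two densities should differ by the same factor, which by \eqref{eq:area} is $e^{\Delta A/4G_N}$. Appendix~\ref{app:modular} proves the following precise form of this argument.

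\emph{For any admissible $\nu$, the traces on $\cA_\I$ are exactly the functionals}
\begin{equation}\label{eq:trace}
\tau(z)=\int_X\dd\lambda(a)\;e^{A(a)/4G_N}\,\mel{\Omega}{z(a)}{\Omega},\qquad z\ge0,
\end{equation}
\emph{where $\lambda$ is an invariant $\sigma$-finite measure equivalent to $\nu$. If such a measure exists and is ergodic, $\cA_\I$ is a type II$_\infty$ factor and $\tau$ is unique up to a constant.}

We have used that constant to include $A_0$ in the exponent. With finitely many multipoles the condition always holds, because an admissible measure is equivalent to Lebesgue measure. With infinitely many it is restrictive. We prove in Appendix~\ref{app:measures} that \emph{$\cA_\I$ is of type III for every admissible Gaussian measure.} This covers frames quantized on $L^2$ of a Gaussian measure for a continuous rapidity $\eta$, with the charges acting by translations.\footnote{We assume that the Cameron--Martin space contains the constants and is dense in $L^2(S)$, and choose $\cE$ dense in that space. The constant wavefunction is cyclic for the translations and gives the charges a Gaussian law. Multiplication by $e^{i\omega\eta(x)}$ implements the shifts, so this law is admissible.} The functional proposed in~\cite{KKS} therefore cannot be a trace on the von Neumann algebra generated in such a representation.

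From now on $\nu=\lambda$ is the measure \eqref{eq:lambda}, so that $\cA_\I$ is a type II$_\infty$ factor. In the harmonic choice, the compact isometry group $H$ of $S$ preserves $\tau$. The dual weight on $\cA_\I\rtimes H$ is then also a trace~\cite[Ch.~X]{Takesaki}, which provides one for the complete group $H\ltimes C^\infty(S)$ considered in~\cite{KKS}.

Consider a normalized glued state $\xi\otimes\Omega$ and set $p=\abs{\xi}^2$. The expectation value of $z\in\cA_\I$ is $\int\dd\lambda\,p(a)\mel{\Omega}{z(a)}{\Omega}$. Since $\K\Omega=0$, comparison with \eqref{eq:trace} gives the density operator and its moments,
\begin{equation}\label{eq:rho}
\rho_\I=p(a_\I)\,e^{-A_\I/4G_N},\qquad
\tau(\rho_\I^n)=\int\dd\lambda\;\qty(e^{A/4G_N})^{1-n}p^n .
\end{equation}
The second formula has the structure of equation (4.10) of~\cite{Varrin}, with $e^{A/4G_N}$ in place of the regularized square of the Plancherel density. We assume that $pA$ and $p\ln p$ are integrable. The entropy $-\tau(\rho_\I\ln\rho_\I)$ is then
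\begin{equation}\label{eq:main}
S_{\rm vN}=\frac{\expval{A}}{4G_N}+H(p),\qquad H(p)=-\int\dd\lambda\;p\ln p .
\end{equation}
This is the area law announced in the introduction. Its first term has the same form for every choice of the $\cE_\ell$ and $R_\ell$. Nor can the second term hide a dependence on the mean geometry. Displacing $p$ by any $h\in\cE$, spherical or not, leaves $H(p)$ unchanged because $\lambda$ is preserved, and changes the entropy by exactly $\Delta A/4G_N$. If $p$ is a function of the total area times the indicator function of $\prod_{\ell\ge1}B_\ell$, then $H(p)$ reduces, up to a constant, to the one-dimensional Shannon term of~\cite{Varrin}.

The result is the same for the singlets \eqref{eq:singlet} of the full corner group. The operators $U_\I(g)$ belong to the factor $\mathcal B(\ell^2(\mathcal C))\otimes\cA_\I$, whose trace is $\Tr\otimes\,\tau$. If we keep any $M$ cosets in \eqref{eq:singlet} and normalize, the density operator is $\rho_\I$ times the maximally mixed state of rank $M$. The entropy is \eqref{eq:main} plus $\ln M$. The divergence of the singlet's norm thus contributes a constant independent of $\xi$.

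The area law is also local. Take the cellular choice, and let $C_0,\dots,C_n$ be the cells after $n$ steps. The first $n+1$ coordinates of $X$ are related to the $a(1_{C_i})$ by an invertible linear map, and each later coordinate belongs to a single cell. Up to normalization, $\lambda$ is therefore a product of measures $\lambda_{C_i}$ of the form \eqref{eq:lambda}. The Fock space, the vacuum and $\cM$ also factorize over the cells, so that
\begin{equation}
\cA_\I=\cA_\I(C_0)\otimes\dots\otimes\cA_\I(C_n).
\end{equation}
The proofs in Appendices~\ref{app:modular} and~\ref{app:measures} use $S$ only as a measure space, and they apply to each cell. Every $\cA_\I(C)$ is thus a type II$_\infty$ factor, on which the glued state has entropy
\begin{equation}\label{eq:local}
S_{\rm vN}(C)=\frac{\expval{A(C)}}{4G_N}-\int\dd\lambda_C\;p_C\ln p_C ,
\end{equation}
whenever the two integrals converge absolutely. Here $A(C)$ is the area of the cell and $p_C$ is the marginal of $p$. This holds in a single Hilbert space for the cells of all generations.

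Let us now excite the fields. Let $\Phi\in\cF$ be a unit vector whose relative entropy $S_{\rm rel}(\Phi)$ with respect to the vacuum on $\cM$ is finite. By the Raychaudhuri equation, the generalized entropy of the bifurcation surface is, up to a constant~\cite{Wall},
\begin{equation}
S_{\rm gen}=\frac{\expval{A_\I}}{4G_N}-S_{\rm rel}(\Phi).
\end{equation}
We consider the state $\hat\Phi=W(\xi\otimes\Phi)$, in which $a_\I$ still has distribution $p\,\dd\lambda$ because $W^*a_\I W=a$. Let $\hat S_{\rm rel}$ be its relative entropy with respect to $\xi\otimes\Omega$ on $\cA_\I$. In an algebra with a trace, $\hat S_{\rm rel}=-S_{\rm vN}(\hat\Phi)-\mel*{\hat\Phi}{\ln\rho_\I}{\hat\Phi}$ as soon as the last term converges absolutely~\cite{OP}, which it does by our assumption on $p$. Hence
\begin{equation}
S_{\rm vN}(\hat\Phi)=\frac{\expval{A_\I}}{4G_N}+H(p)-\hat S_{\rm rel}.
\end{equation}

We bound $\hat S_{\rm rel}$ by monotonicity, an idea used for a single clock in~\cite{FS}. The algebra $W^*\cA_\I W$ commutes with $\cM'$, so it is contained in $\mathcal B(L^2(X,\lambda))\otimes\cM$. On this larger algebra the two states are $\xi\otimes\Phi$ and $\xi\otimes\Omega$, which gives $\hat S_{\rm rel}\le S_{\rm rel}(\Phi)$. On the other hand $\cA_\I$ contains $\cM$, which gives $\hat S_{\rm rel}\ge S_{\rm rel}(\hat\Phi|_{\cM})$. We obtain
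\begin{equation}\label{eq:gen}
0\;\le\;S_{\rm vN}(\hat\Phi)-S_{\rm gen}-H(p)\;\le\;S_{\rm rel}(\Phi)-S_{\rm rel}(\hat\Phi|_{\cM}).
\end{equation}

The right-hand side measures the blurring of the fields by the fluctuations of $\eta$, and it tends to zero as the two frames become aligned. To see this, let $\xi_n$ be the normalized indicator function of $\prod_{\ell\le n}nB_\ell\times\prod_{\ell>n}B_\ell$. For $h\in\Lambda$, the overlap estimate \eqref{eq:overlap} and the condition \eqref{eq:radii} give
\begin{equation}
\langle\xi_n,T_h\xi_n\rangle\ \ge\ 1-\frac1n\sum_{\ell\le n}\frac{d_\ell\abs{h_\ell}}{R_\ell}-\sum_{\ell>n}\frac{d_\ell\abs{h_\ell}}{R_\ell}\ \longrightarrow\ 1 .
\end{equation}
By dominated convergence in $y$, $\norm{W(\xi_n\otimes\Phi)-\xi_n\otimes\Phi}\to0$. The states $\hat\Phi|_{\cM}$ therefore converge in norm to $\Phi|_{\cM}$. Relative entropy is lower semicontinuous~\cite{OP}, so the right-hand side of \eqref{eq:gen} tends to zero. \emph{For every $\Phi$ of finite relative entropy, $S_{\rm vN}-H(p)$ thus converges to the generalized entropy.} This extends to all the angular charges the convergence established for one charge in~\cite{KLRSS}.

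We finally ask whether causality of the frames could replace the horizon fields, as proposed in~\cite{Varrin}. There the principal series is labelled by $k=A/16\pi G_N$, and its matrix elements are assumed to be orthogonal on $\SLp$ with density $k\sinh2\pi k$. In Appendix~\ref{app:semigroup} we compute their inner products. They are not orthogonal, and the coefficient of $\delta(k-k')$ corresponds to a density that grows only linearly in $k$. We also compute the von Neumann entropy of the glued state of~\cite{Varrin}, with explicit cutoffs on the noncompact directions and on the boost charges. When these are removed in the order stated there, and a state-independent constant is subtracted, what remains is
\begin{equation}\label{eq:semigroup}
-\int\dd k\,p(k)\ln p(k)+\int\dd k\,p(k)\,\sigma(k),\qquad \sigma(k)=\ln 2k+\mathcal O(k^{-1}).
\end{equation}
The edge term is $\ln(A/8\pi G_N)$ at large area. We do not claim that the coefficient of this logarithm is independent of the cutoffs. The failure of orthogonality, on the other hand, involves no cutoff.

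\section{Conclusion}\label{sec:conclusion}

The entropy of edge modes depends on a measure on their charges, and in gravity this measure is fixed by the exchange of area with the fields crossing the horizon. With one frame at each point of the bifurcation surface, we found that a trace exists exactly when the measure class of the frames contains a shift-invariant measure, and that it then has density $e^{A/4G_N}$. The measure \eqref{eq:lambda} realizes this possibility. It gives the area law \eqref{eq:main}, its local form \eqref{eq:local} and the generalized entropy \eqref{eq:gen}.

In comparison with~\cite{Varrin}, we keep the gluing and the identification of the relative rapidity with a clock, and we remove the restrictions to spherical symmetry, to static black holes and to the vacuum. The weight $e^{A/4G_N}=e^{4\pi k}$ agrees with the exponential part of $(k\sinh2\pi k)^2$. It follows here from the cyclicity of the trace, whereas Appendix~\ref{app:semigroup} shows that the Haar measure of the semigroup does not supply it. In comparison with the crossed product literature, the origin of the exponential is the same as for one clock~\cite{Takesaki,Witten,CPW}. What is new is the passage to infinitely many. Every truncation to finitely many multipoles has a trace, yet the complete algebra can be of type II or of type III depending on the representation. The type II algebra anticipated in~\cite{KKS,CF} exists, but it requires a non-Gaussian quantization.

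The construction has three limitations. It is exact only within the leading-order horizon theory of Section~\ref{sec:horizon}, where $G_N\to0$ is taken at fixed multipole. The term $A_0/4G_N$ and any logarithm of $A_0$ are then part of the normalization of the trace, and we make no prediction for them. Next, the full corner group is represented without generators transverse to the boosts. The effect of such generators on the type of the algebra, a question also raised for superrotations in~\cite{CK}, is not settled here. Finally, the radii $R_\ell$ are not fixed by our assumptions. They do not affect the area term, but they describe the state of the frames at short distances, which a theory at finite $G_N$ should determine.

\appendix

\section{Modular Analysis of the Gluing}\label{app:modular}

In this appendix we find the commutant, the center and the traces of $\cA_\I$ for an admissible measure $\nu$. The argument is modelled on the group measure space construction~\cite{MvN}, and the modular data generalize those of the one-clock crossed product~\cite{Takesaki,Witten,FS}.

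We replace $\nu$ by an equivalent probability measure $P$, which does not change the algebras, and set $\Psi=1\otimes\Omega$. For $h\in\Lambda$ let $r(a,h)=\dd P(a+h)/\dd P(a)$, so that
\begin{equation}\label{eq:r}
\int\dd P(a)\,r(a,h)F(a+h)=\int\dd P\,F,\qquad r(a,h)\,r(a+h,-h)=1 .
\end{equation}
Let $\pi_n$ be the projection of $X$ onto $\cE_0\oplus\dots\oplus\cE_n$. It maps $\Lambda$ onto this space, since a function orthogonal to $\pi_n\delta_x$ for all $x\in S_0$ vanishes almost everywhere. The law of $\pi_na$ is therefore quasi-invariant under all translations, and has a strictly positive Lebesgue density $p_n$. The martingale convergence theorem gives
\begin{equation}\label{eq:martingale}
r(a,h)=\lim_{n\to\infty}\frac{p_n(\pi_n(a+h))}{p_n(\pi_na)}\qquad\text{for almost every }a .
\end{equation}
In particular $r$ has a jointly measurable version, so that $W$ is well defined.

We claim that the modular operator and conjugation of $\Psi$ are
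\begin{equation}\label{eq:modular}
\begin{aligned}
(\hat\Delta\Phi)(a,y)&=e^{-2\pi\K_y(1)}\,r(a,\K_y)\,\Phi(a,y),\\
(\hat\cJ\Phi)(a,y)&=r(a,\K_y)^{1/2}\;\overline{\Phi(a+\K_y,\bar y)} .
\end{aligned}
\end{equation}
The first operator is positive, self-adjoint and injective. The second is an antiunitary involution, by \eqref{eq:r} and $\K_{\bar y}=-\K_y$.

The vector $\Psi$ is cyclic, because the vectors $m\,e^{ia_\I(f)}\Psi=e^{ia(f)}\otimes m\Omega$ span a dense subspace. Since $e^{ia_\I(f)}$ normalizes $\cM$, the operators $z=e^{ia_\I(f)}m$ span a weakly dense $*$-subalgebra of $\cA_\I$. For these, $(z\Psi)(a,y)=e^{i(a+\K_y)(f)}(m\Omega)(y)$. This vector lies in the domain of $\hat\Delta^{1/2}$ because $\int\dd P\,r=1$, and \eqref{eq:r} and \eqref{eq:unruh} give
\begin{equation}\label{eq:tomita}
(\hat\cJ\hat\Delta^{1/2}z\Psi)(a,y)=e^{\pi\K_y(1)}e^{-ia(f)}\,\overline{(m\Omega)(\bar y)}=e^{-ia(f)}(m^*\Omega)(y)=(z^*\Psi)(a,y).
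\end{equation}
The operator $\hat\cJ\hat\Delta^{1/2}$ is closed, so this identity extends to all $z\in\cA_\I$ by the Kaplansky density theorem. It implies that $\Psi$ is separating. Indeed, if $z\Psi=0$, applying it to $z'^*z$ gives $z^*z'\Psi=0$ for every $z'\in\cA_\I$, and $z=0$.

It remains to check that $\cA_\I\Psi$ is a core for $\hat\Delta^{1/2}$. Set $\rho_n(a)=p_n(\pi_na)e^{-A(a)/4G_N}$. By \eqref{eq:martingale} and dominated convergence,
\begin{equation}
\hat\Delta^{it}=\lim_{n\to\infty}\rho_n(a_\I)^{it}\,\rho_n(a_\II)^{-it}\qquad\text{strongly}.
\end{equation}
The first factor lies in $\cA_\I$ and the second in its commutant. Hence $\hat\Delta^{it}$ normalizes $\cA_\I$, and since it fixes $\Psi$, it preserves $\cA_\I\Psi$. A dense subspace of the domain of $\hat\Delta^{1/2}$ that is invariant under $\hat\Delta^{it}$ is a core. The claim now follows from \eqref{eq:tomita} and the uniqueness of the polar decomposition.

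From \eqref{eq:modular} one reads
\begin{equation}\label{eq:conjugation}
\hat\cJ F(a_\I)\hat\cJ=\bar F(a_\II),\qquad \hat\cJ m\hat\cJ=W\cJ m\cJ W^*,
\end{equation}
for $F\in L^\infty(X,P)$ and $m\in\cM$. Tomita's theorem then gives $\cA_\I'=\hat\cJ\cA_\I\hat\cJ=\cA_\II$.

The rest of the analysis uses the following fact. \emph{If $z\in\cA_\I$ commutes with the total area $A_\I$, then $z=F(a_\I)$ for some $F\in L^\infty(X,P)$.} Such an element commutes with both $a_\I(1)$ and $a_\II(1)$, and hence with $\K(1)$. The vector $z\Psi$ then lies in the kernel of $\K(1)$, so $z\Psi=F\otimes\Omega$. For every bounded $G$ we have $\norm{GF}_2=\norm{z\,G(a_\II)\Psi}\le\norm{z}\norm{G}_2$, so $F$ is bounded. Thus $z\Psi=F(a_\I)\Psi$, and $z=F(a_\I)$ because $\Psi$ is separating.

In particular, a central element has the form $z=F(a_\I)$. Central elements satisfy $\hat\cJ z\hat\cJ=z^*$, so \eqref{eq:conjugation} gives $F(a_\I)=F(a_\II)$. On the one-particle sector this says that $F$ is invariant under almost every shift $\omega\delta_x$. Conversely, such an $F$ satisfies $F(a_\I)=F(a_\II)$ and is central. The center consists of the invariant functions, and $\cA_\I$ is a factor exactly when $\nu$ is ergodic.

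Suppose now that $P=p\lambda$, with $\lambda$ invariant and $0<p<\infty$. Then $r(a,h)=p(a+h)/p(a)$, and
\begin{equation}\label{eq:split}
\hat\Delta^{it}=\rho(a_\I)^{it}\rho(a_\II)^{-it},\qquad \rho=p\,e^{-A/4G_N}.
\end{equation}
The modular flow is implemented by $\rho(a_\I)^{it}\in\cA_\I$. By the Pedersen--Takesaki theorem~\cite{PT}, the weight $z\mapsto\mel{\Psi}{\rho(a_\I)^{-1/2}z\,\rho(a_\I)^{-1/2}}{\Psi}$ is faithful, normal and semifinite, and has trivial modular flow. It is therefore a trace. Since $\K\Omega=0$, it is given by \eqref{eq:trace}.

Conversely, let $\tau$ be any trace, and let $\rho$ be the density of $\Psi$ with respect to it. Conjugation by $e^{ita_\I(1)}\in\cA_\I$ preserves $\tau$. It also preserves the state, because $e^{ita_\I(1)}\Psi=e^{ita_\II(1)}\Psi$ and the latter unitary lies in the commutant. The density is unique, so it commutes with $A_\I$. By the fact above, applied to $(1+\rho)^{-1}$, it is a function $\rho(a_\I)$, which is finite and strictly positive almost everywhere. In an algebra with a trace one has $\hat\Delta^{it}=\rho^{it}\hat\cJ\rho^{it}\hat\cJ$, and by \eqref{eq:conjugation} this is \eqref{eq:split} with $p$ defined as $\rho\,e^{A/4G_N}$. Comparing with \eqref{eq:modular} on the one-particle sector, we find
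\begin{equation}
r(a,\omega\delta_x)=\frac{p(a+\omega\delta_x)}{p(a)}\qquad\text{almost everywhere}.
\end{equation}
By \eqref{eq:r}, the $\sigma$-finite measure $\lambda=P/p$ is invariant. Recovering $\tau$ from $\Psi$ and $\rho$ as in the previous paragraph gives \eqref{eq:trace}.

If $\lambda$ is also ergodic, $\cA_\I$ is a factor and its trace is unique up to a constant. The measure $\lambda$ has no atoms, since an atom would have uncountably many translates. There are then nonzero projections $F(a_\I)$ of arbitrarily small trace, which excludes type I. Shifting the integration variable in \eqref{eq:trace} by $\omega\delta_x$ gives $\tau(1)=e^{2\pi\omega}\tau(1)$, so $\tau(1)=\infty$. The factor is of type II$_\infty$.

\section{Invariant and Gaussian Measures}\label{app:measures}

We prove here that the measure \eqref{eq:lambda} is invariant and ergodic, and that Gaussian frames give type III algebras. The techniques are classical~\cite{Yamasaki,Bogachev}, and we spell them out for the shifts \eqref{eq:Lambda}.

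Let $\mathcal V\subset X$ be the separable Banach space with norm $\norm{h}=\sum_\ell d_\ell\abs{h_\ell}/R_\ell$. By \eqref{eq:radii}, $x\mapsto\delta_x$ is a bounded measurable map into $\mathcal V$. For $h\in\mathcal V$, the set $B'_\ell=B_\ell\cap(B_\ell+h_\ell)$ contains the ball of radius $R_\ell-\abs{h_\ell}$ whenever this number is positive. Bernoulli's inequality gives
\begin{equation}\label{eq:overlap}
\lambda_\ell(B'_\ell)\ge1-\frac{d_\ell\abs{h_\ell}}{R_\ell}.
\end{equation}
The translate of $\lambda$ by $h$ is given by \eqref{eq:lambda} with $B_\ell+h_\ell$ in place of $B_\ell$. By \eqref{eq:overlap} and the Borel--Cantelli lemma, both measures are carried by the union over $n$ of the sets $\{a\,|\,a_\ell\in B'_\ell\text{ for all }\ell>n\}$. On each of these sets, both equal $\prod_{\ell\le n}\lambda_\ell\times\prod_{\ell>n}\lambda_\ell|_{B'_\ell}$. Hence $\lambda$ is preserved by all of $\mathcal V$, which contains $\Lambda$ and $\cE$.

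The translations act continuously on $L^1(X,\lambda)$ for the norm of $\mathcal V$. It suffices to check this on the indicator functions of the sets $Y=Y_n\times\prod_{\ell>n}B_\ell$, with $Y_n$ of finite Lebesgue measure, since they span a dense subspace. For these, \eqref{eq:overlap} gives
\begin{equation}
\lambda\qty(Y\cap(Y+h))\ \ge\ (1-\norm{h})\,\mathrm{vol}\qty(Y_n\cap(Y_n+\pi_nh))\ \longrightarrow\ \lambda(Y)\qquad\text{as }\norm{h}\to0,
\end{equation}
where $\mathrm{vol}=\prod_{\ell\le n}\lambda_\ell$. A function $F\in L^\infty(X,\lambda)$ invariant under $\Lambda$ is therefore invariant under the closure of $\Lambda$ in $\mathcal V$. This closure contains every $f\in\cE$, because $f=\int_{S_0}\dd x\,f(x)\,\delta_x$ as a Bochner integral in $\mathcal V$. On each $X_n$, the function $F$ is thus independent of $a_0,\dots,a_n$. Kolmogorov's zero--one law makes it constant on the probability space $\prod_\ell B_\ell$, and it equals the same constant on every $X_n$. This proves ergodicity.

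Now let $P$ be an admissible Gaussian measure, and suppose that $\cA_\I$ is not of type III. It then has a nonzero central summand carrying a trace. By Appendix~\ref{app:modular}, this summand is the algebra of the measure $1_YP$ for an invariant set $Y$ with $P(Y)>0$. Moreover, there is a function $0<p<\infty$ on $Y$ such that $1_YP/p$ is invariant.

Choose $\Lambda$ so that it preserves this measure and the null sets of $P$. It is infinite-dimensional, since each $\pi_n$ maps it onto its range, and it lies in the Cameron--Martin space of $P$~\cite{Bogachev}. For any $n$ we can therefore pick $h_1,\dots,h_n\in\Lambda$ orthonormal in that space, and decompose
\begin{equation}
a=\sum_{j=1}^n\gamma_jh_j+a^\perp ,
\end{equation}
where $\gamma$ is a standard Gaussian vector independent of $a^\perp$. Invariance under all translations of $\gamma$ means that $1_Y/p=e^{\abs{\gamma}^2/2}\,G(a^\perp)$ for some function $G\ge0$. In particular $Y=\{G>0\}$, and integrating over $\gamma$ gives
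\begin{equation}
\abs{\int_Y\dd P\;p^{it}}\le\abs{\mathbb E\,e^{-it\abs{\gamma}^2/2}}=(1+t^2)^{-n/4}.
\end{equation}
The left-hand side does not depend on $n$, so it vanishes for every $t\neq0$. It is continuous in $t$ and equals $P(Y)>0$ at $t=0$. This contradiction shows that $\cA_\I$ is of type III.

\section{Entanglement of Causal Frames on \texorpdfstring{$\SLp$}{SL+(2,R)}}\label{app:semigroup}

We first compute the inner products that enter equation (B.3) of~\cite{Varrin}, and then the entropy of the state defined by equation (B.4) of that paper.

Every element of $\SLp$ can be written uniquely as
\begin{equation}
g=\mqty(e^{u/2}&0\\0&e^{-u/2})\mqty(\cosh\zeta&\sinh\zeta\\ \sinh\zeta&\cosh\zeta)\mqty(e^{v/2}&0\\0&e^{-v/2}),\qquad u,v\in\mathbb R,\quad\zeta>0,
\end{equation}
and the Haar measure is $\dd g=\sinh2\zeta\,\dd u\,\dd\zeta\,\dd v$. The positive principal series acts on $L^2(\mathbb R_+)$ by~\cite{BMV}
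\begin{equation}
(U_k(g)\phi)(x)=(g_{12}x+g_{22})^{-1+2ik}\,\phi\qty(\frac{g_{11}x+g_{21}}{g_{12}x+g_{22}}),\qquad k>0.
\end{equation}
The delta-normalized eigenvectors of the diagonal matrices, with eigenvalue $e^{isu}$, are $\phi_s(x)=(2\pi)^{-1/2}x^{-1/2+i(k+s)}$. The matrix elements $K^k_{ss'}(g)=\langle\phi_s,U_k(g)\phi_{s'}\rangle$ are then
\begin{equation}
K^k_{ss'}(g)=\frac{e^{i(su+s'v)}}{\sqrt{\sinh2\zeta}}\,\chi^k_{ss'}(\zeta),\qquad
\chi^k_{ss'}(\zeta)=\frac{\sqrt{2\tanh\zeta}}{2\pi}\,(\cosh\zeta)^{2ik}\,I(\tanh\zeta),
\end{equation}
where
\begin{equation}
I(t)=\int_0^\infty\dd x\;x^{-\frac12-i(k+s)}(x+t)^{-\frac12+i(k+s')}(1+tx)^{-\frac12+i(k-s')} .
\end{equation}
This integral converges absolutely, is $\mathcal O(\abs{\ln t})$ as $t\to0$, and is smooth near $t=1$. At that point it is the beta function $B(\frac12-ik-is,\frac12-ik+is)$. Using $\abs*{\Gamma(\frac12+ib)}^2=\pi/\cosh\pi b$ and $\abs{\Gamma(1+ib)}^2=\pi b/\sinh\pi b$, we obtain
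\begin{equation}\label{eq:asymptotics}
\chi^k_{ss'}(\zeta)=c(k,s)\,e^{2ik\zeta}+\mathcal O(e^{-2\zeta}),\qquad
\abs{c(k,s)}^2=\frac{\sinh2\pi k}{2\pi k\,(\cosh2\pi k+\cosh2\pi s)} .
\end{equation}
The remainder is uniform for $\zeta>0$ and for labels in compact sets. Consequently, as distributions,
\begin{equation}
\int\dd g\,K^k_{s_1s_2}\overline{K^{k'}_{s_3s_4}}=4\pi^2\,\delta(s_1-s_3)\,\delta(s_2-s_4)\qty[\frac{i\,c(k,s_1)\overline{c(k',s_1)}}{2(k-k'+i0)}+\text{continuous}].
\end{equation}
The bracket contains a principal value, so different values of $k$ are not orthogonal. The coefficient of the product of the three delta functions is the inverse of
\begin{equation}
\frac{k\,(\cosh2\pi k+\cosh2\pi s_1)}{\pi^2\sinh2\pi k}.
\end{equation}
This depends on $s_1$, and at fixed $s_1$ it grows linearly in $k$. The orthogonality relation with density $k\sinh2\pi k$ therefore fails for the Haar measure. This does not affect the orthogonality of Whittaker functions used in the Schwarzian theory~\cite{BMV}, nor the Plancherel decomposition of the quantum group~\cite{PTe}, which concern different inner products.

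The glued state of~\cite{Varrin} is
\begin{equation}
\Psi(g_\I,g_\II)=\int\dd k\,w(k)\sum_{s,s'}K^k_{ss'}(g_\I)\,\overline{K^k_{ss'}(g_\II)},\qquad w(k)=k\sinh(2\pi k)\,\psi(k).
\end{equation}
We take $\psi\ge0$ smooth, nonzero and compactly supported in $k>0$. To make the state normalizable we give $u$ and $v$ a period $T$, so that $s,s'\in\frac{2\pi}{T}\mathbb Z$, and we impose $\abs{s},\abs{s'}\le s_{\max}$ and $\zeta<L$. Up to normalization, the Schmidt coefficients are then the eigenvalues of the finitely many positive operators
\begin{equation}
Q_{ss'}=\int\dd k\,w(k)\ketbra*{\chi^k_{ss'}}{\chi^k_{ss'}}\qquad\text{on }L^2(0,L).
\end{equation}

Let $Q^0_{ss'}$ be obtained by dropping the remainder in \eqref{eq:asymptotics}. It is the compression to $(0,L)$ of the Fourier multiplier whose value at frequency $2k$ is $\theta(k,s)=\pi w(k)\abs{c(k,s)}^2$. The remainder is bounded in $L^2(0,\infty)$, while the plane wave has norm $\mathcal O(\sqrt L)$ on $(0,L)$. It follows that $\norm*{Q_{ss'}-Q^0_{ss'}}_1=\mathcal O(\sqrt L)$. The operator norms stay bounded as $L\to\infty$, because $Q_{ss'}=ZZ^*$ with $Z\phi=\int\dd k\sqrt{w}\,\phi\,\chi^k_{ss'}$, which is a weighted Fourier transform plus a Hilbert--Schmidt operator.

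Let $F(t)$ be $t^2$ or $t^2\ln t^2$. Both are Lipschitz on bounded intervals, so Lidskii's inequality gives $\Tr F(Q_{ss'})-\Tr F(Q^0_{ss'})=\mathcal O(\sqrt L)$. The theorem of Kac, Murdock and Szeg\H{o}~\cite{KMS} applies to a nonnegative smooth multiplier of compact support when $F(t)/t$ is continuous on $[0,\infty)$. It states that $L^{-1}\Tr F(Q^0)$ converges to the integral of $F$ of the multiplier over frequencies, divided by $2\pi$. Thus
\begin{equation}
\Tr F(Q_{ss'})=\frac L\pi\int\dd k\,F(\theta(k,s))+o(L).
\end{equation}

The entropy is $S_{\rm vN}=\ln\mathcal Z-\mathcal Z^{-1}\sum_{s,s'}\Tr Q_{ss'}^2\ln Q_{ss'}^2$, with $\mathcal Z=\sum_{s,s'}\Tr Q_{ss'}^2$. We send first $L$, then $T$, and then $s_{\max}$ to infinity. The sums become Riemann integrals, and
\begin{equation}
S_{\rm vN}-\ln\frac{LT^2s_{\max}}{2\pi^3}\ \longrightarrow\ -\int\dd k\,\dd s\;\varrho\ln\varrho,\qquad \varrho=\frac{\theta^2}{\int\dd k\,\dd s\,\theta^2}.
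\end{equation}
Let $p(k)$ be the marginal of $\varrho$. The factor $k\sinh2\pi k$ enters only through $p$, where it can be absorbed into $\psi$. At fixed $k$, the density of $s$ is proportional to
\begin{equation}
G_k(s)=\qty(1+\frac{\cosh2\pi s}{\cosh2\pi k})^{-2}.
\end{equation}
This function differs from the indicator function of $[-k,k]$ by $\mathcal O(e^{-2\pi\abs{\abs{s}-k}})$, uniformly in $k$. Hence $\int\dd s\,G_k=2k+\mathcal O(1)$ and $\int\dd s\,G_k\ln G_k=\mathcal O(1)$. The entropy of the conditional density is
\begin{equation}
\sigma(k)=\ln\int\dd s\,G_k-\frac{\int\dd s\,G_k\ln G_k}{\int\dd s\,G_k}=\ln2k+\mathcal O(k^{-1}),
\end{equation}
which proves \eqref{eq:semigroup}.

\end{document}
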